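\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{E\,}
\newcommand{\I}{\mathcal{I}_1}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\limiteloi}{\xrightarrow[N\to\infty]{\ \mathcal{D}\ }}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{dem}[1][Proof]{\par\noindent{\bf #1. }}
{\hfill\rule{0.25cm}{0.25cm}\par\medskip}

\title{\bf A short proof of the functional central limit theorem for the
wavelet variance of a sampled multiscale fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: The multiscale fractional Brownian motion models signals
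whose spectral density follows different power laws on different frequency
bands. Its identification from $N$ observations with step $\Delta_N$ rests on a
functional central limit theorem for the empirical wavelet variance, obtained by
Bardet and Bertrand when $N\Delta_N\to\infty$ and $N\Delta_N^2\to0$. We give a
short self-contained proof of this theorem. Poisson's formula shows that the
sampled wavelet transform, before truncation, is exactly stationary in continuous
time. A triangle inequality then removes the remaining effects of the
discretization at all scales at once. The proof needs only $N\Delta_N^3\to0$.
As a complement, we show that the exact condition is $N\Delta_N^{3+4H_K}\to0$,
where $H_K$ is the Hurst index at high frequencies.

\medskip
\noindent{\em Keywords:} Aliasing; Fractional Brownian motion; Functional central
limit theorem; Poisson summation formula; Wavelet analysis.

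\section{Introduction}

Since Mandelbrot and Van Ness (1968), the fractional Brownian motion (F.B.M.) has
been the standard Gaussian model for scale-invariant data. Its spectral density
is a single power law, whose exponent can be read from the variance of the
wavelet coefficients (Flandrin, 1992). Some signals, such as the postural sway
records of Collins and De Luca (1993), show several scaling regimes. For such
data, Bardet and Bertrand (2007a) defined the multiscale F.B.M., which has one
Hurst index for each of finitely many frequency bands.

The statistical method of Bardet and Bertrand (2007b) is built on their
Theorem~3.1. It states that the logarithm of the empirical wavelet variance,
computed from a sampled path and viewed as a function of the scale, satisfies a
functional central limit theorem. The proof starts from the analogous theorem for
a continuously observed path, for which it refers to Bardet and Bertrand (2007a).
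It then estimates the covariances of the increments band by band, bounds the
discretization error of each coefficient and the increments of this error in the
scale, and proves tightness a second time for the error process. The closest
later work is Bardet and Bertrand (2010). It allows more general wavelets and
random observation times, and also proceeds by comparison with the continuous
coefficients. Its central limit theorem concerns a fixed scale and a slightly
different statistic. We know of no other proof of the functional statement.

Here we prove the theorem directly, without using the continuous coefficients or
any result of these papers. There are two observations. First, the wavelet is
band-limited, so its Riemann sum over the whole sampling grid is a smooth Gaussian
field, stationary in continuous time, with a bounded spectral density. Second, the
statistic is awkward as a function of the scale only because its index set jumps
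and the time attached to each index moves with the scale. If we parametrize the
coefficients by time instead of by index, they differ from the field by an error
with a pathwise bound that does not depend on the scale. It remains to study the
time average of the squared field, for which one covariance formula gives both the
limit covariance and tightness.

The tools are classical. The folding of a spectrum under regular sampling is the
aliasing phenomenon; see Shapiro and Silverman (1960), Srivastava and Sengupta
(2010) for a step tending to zero, and Baldi {\it et al.} (2008) for wavelets on
the torus. Moulines {\it et al.} (2007) also work directly with the spectral
density of wavelet coefficients computed from discrete data, in a large-scale
asymptotic. Proving the normality of a Gaussian quadratic form through its
eigenvalues is a standard method; see Grenander and Szeg\H{o} (1958), Istas and
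Lang (1997) and, for quadratic forms in continuous time, Ginovyan and Sahakyan
(2007). As in Bardet and Bertrand (2007b), we use the decay of the wavelet to
discard the unobserved part of the path, and Kolmogorov's criterion for tightness.

Section~2 describes the model and states the theorem. Section~3 gives the exact
condition on the sampling step; it is not needed for the theorem. The proofs are
in the appendix.

\section{The multiscale fractional Brownian motion and its wavelet variance}

\subsection{The model}

Let $K\in\N$ and $0=\omega_0<\omega_1<\dots<\omega_K<\omega_{K+1}=\infty$. For
$i=0,\dots,K$, let $\sigma_i>0$ and $H_i\in\,]0,1[$, and set
\[
f(\xi)=\sigma_i^2\,|\xi|^{-2H_i-1}\qquad\mbox{for }\ \omega_i<|\xi|\le\omega_{i+1}.
\]

\begin{Def}
A $(M_K)$-F.B.M. is a real centered Gaussian process $X=\{X(t),\,t\in\R\}$ with
\begin{equation}\label{model}
\E X(s)X(t)=\int_\R (e^{is\xi}-1)(e^{-it\xi}-1)\,f(\xi)\,d\xi .
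\end{equation}
\end{Def}

\noindent The function $f$ is denoted by $\rho^{-2}$ in Bardet and Bertrand
(2007b). We write $\|U\|_2=(\E U^2)^{1/2}$. Since
$\int\min(1,\xi^2)f(\xi)\,d\xi<\infty$, we have
\begin{equation}\label{growth}
\|X(t)\|_2\le C\,(1+|t|).
\end{equation}

\subsection{The statistic based on wavelet analysis}

Let $\widehat\psi(\xi)=\int e^{-i\xi t}\psi(t)\,dt$. The wavelet satisfies the
following assumption.

\medskip
\noindent{\bf Assumption (A1):} {\em $\psi:\R\to\R$ is a nonzero
$\mathcal{C}^\infty$ function with $\int|t^m\psi(t)|\,dt<\infty$ for all $m\in\N$.
The function $\widehat\psi$ is even and vanishes outside
$\{\alpha\le|\xi|\le\beta\}$, where $0<\alpha<\beta$.}

\medskip
\noindent Thus $\widehat\psi$ is real, smooth and compactly supported, and $\psi$
is a Schwartz function. For a scale $a>0$, put
$w_a(\xi)=\sqrt a\,\widehat\psi(a\xi)$ and
\[
\gamma(a,a',u)=\int_\R e^{iu\xi}\,w_a(\xi)\,w_{a'}(\xi)\,f(\xi)\,d\xi,
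\qquad \I(a)=\gamma(a,a,0).
\]
The wavelet variance $\I$ is continuous and positive. It is estimated from
$X(0),X(\Delta_N),\dots,X((N-1)\Delta_N)$ by
\[
J_N(a)=\frac1{|D_N(a)|}\sum_{k\in D_N(a)}e_X^2(a,k\Delta_N),\qquad
e_X(a,b)=\frac{\Delta_N}{\sqrt a}\sum_{p=0}^{N-1}
\psi\Big(\frac{p\Delta_N}a-b\Big)X(p\Delta_N).
\]
Here $D_N(a)=\{[rN/a],\dots,[(1-r)N/a]\}$, the number $r\in\,]0,1/3[$ is fixed,
and $[x]$ is the integer part of $x$.

\subsection{The limit theorem for a discretized path}

Fix $A=[a_{min},a_{max}]$ with $0<a_{min}<a_{max}$. For random functions on $A$,
the symbols $o_P$ and $O_P$ refer to the supremum norm.

\begin{Theo}\label{main}
Let $X$ be a $(M_K)$-F.B.M. and let $\psi$ satisfy (A1). If $N\Delta_N\to\infty$
and $N\Delta_N^3\to0$, then
\begin{equation}\label{clt}
\sqrt{N\Delta_N}\,\big(\log J_N(a)-\log\I(a)\big)_{a\in A}\limiteloi(Z(a))_{a\in A},
\end{equation}
where $Z$ is a continuous centered Gaussian process with
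\begin{equation}\label{covZ}
\cov\big(Z(a),Z(a')\big)=\frac{2}{(1-2r)\,\I(a)\,\I(a')}\int_\R\gamma^2(a,a',u)\,du .
\end{equation}
More precisely, the left side of (\ref{clt}) equals $Z_N+o_P(1)$, where the $Z_N$
are continuous and converge in law to $Z$ in $\mathcal{C}(A)$.
\end{Theo}

\noindent The last assertion implies convergence in the Skorokhod topology (at its
finitely many jumps, $J_N$ may be replaced by its right limit). Since
$N\Delta_N^2\to0$ implies $N\Delta_N^3\to0$, Theorem~\ref{main} contains
Theorem~3.1 of Bardet and Bertrand (2007b).

\begin{rem}\rm
The particular case stated in that theorem follows by substitution. Let
$K_H(\psi)=\int|\widehat\psi(u)|^2|u|^{-2H-1}du$. If
$\omega_i/\alpha\le\nu\le\omega_{i+1}/\beta$, then $w_{1/\nu}$ is supported in
$\{\omega_i\le|\xi|\le\omega_{i+1}\}$, so that
$\I(1/\nu)=\sigma_i^2K_{H_i}(\psi)\,\nu^{-2H_i-1}$. Hence, as processes indexed by
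the frequencies $\nu$ of this band with $1/\nu\in A$,
\[
\sqrt{N\Delta_N}\,\Big(\log J_N(1/\nu)+(2H_i+1)\log\nu-\log\sigma_i^2
-\log K_{H_i}(\psi)\Big)\limiteloi Z(1/\nu).
\]
\end{rem}

\section{On the choice of the sampling step}

If one first-order bound in the proof is replaced by the Euler--Maclaurin formula,
the leading effect of the sampling appears. It is a positive bias, the same at all
scales.

\begin{Prop}\label{sharp}
Let $X$ be a $(M_K)$-F.B.M. and let $\psi$ satisfy (A1). Assume only that
$\Delta_N\to0$ and $N\Delta_N\to\infty$. Then there are processes $Z_N$,
converging in law to $Z$ in $\mathcal{C}(A)$, such that
\begin{equation}\label{expansion}
J_N=\I+\frac{\I\,Z_N}{\sqrt{N\Delta_N}}+\kappa\,\Delta_N^{1+2H_K}
+o_P\Big(\frac1{\sqrt{N\Delta_N}}+\Delta_N^{1+2H_K}\Big),
\end{equation}
where $\kappa=2\sigma_K^2\big(\int\widehat\psi^{\,2}\big)
\sum_{n\ge1}(2\pi n)^{-1-2H_K}$. Consequently, (\ref{clt}) holds if and only if
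$N\Delta_N^{3+4H_K}\to0$.
\end{Prop}

\noindent The original condition limits the rate $\sqrt{N\Delta_N}$ to
$o(N^{1/4})$. Theorem~\ref{main} allows $o(N^{1/3})$ whatever the parameters, and
the exact limit is $o(N^{(1+2H_K)/(3+4H_K)})$.

\appendix
\section{Proofs}

We write $\Delta=\Delta_N$ and $T=N\Delta$. Let $W=[rT,(1-r)T[$ be the time window
and $L=(1-2r)T$ its length. For $a\in A$, the function $w_a$ and its derivatives
in $a$ are supported in the compact set
\[
B=\{\xi:\ \alpha/a_{max}\le|\xi|\le\beta/a_{min}\},
\]
on which $f$ is bounded. Throughout, $N$ is large enough, and $C$ denotes constants
that do not depend on $N$, on the scales in $A$ or on time.

\subsection{Proof of Theorem \ref{main}}

Define
\[
Y(a,t)=\frac{\Delta}{\sqrt a}\sum_{p\in\Z}\psi\Big(\frac{p\Delta-t}a\Big)X(p\Delta),
\qquad V_N(a)=\frac1L\int_W Y^2(a,t)\,dt .
\]
By (\ref{growth}), the variable $\sum_p(1+|p|)^{-3}|X(p\Delta)|$ is square
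integrable. As $\psi$ is a Schwartz function, the series defining $Y$ and all its
termwise derivatives therefore converge locally uniformly, almost surely and in
$L^2$. So $Y$ is a smooth centered Gaussian field, and the covariances of its
derivatives are the derivatives of its covariance.

We use three lemmas, which require only $\Delta\to0$ and $T\to\infty$. The first
one computes this covariance.

\begin{lem}\label{poisson}
Let $f_N(\xi)=\sum_{n\in\Z}f(\xi+2\pi n/\Delta)$. For $a,a'\in A$ and $t,u\in\R$,
\begin{equation}\label{covY}
\E Y(a,t+u)\,Y(a',t)=\gamma_N(a,a',u):=\int_B e^{iu\xi}\,w_a(\xi)\,w_{a'}(\xi)\,f_N(\xi)\,d\xi .
\end{equation}
Moreover $0\le f_N-f\le C\Delta^{1+2H_K}$ on $B$, and the variance of each partial
derivative of $Y$ is bounded uniformly in $N$, $a\in A$ and $t\in\R$.
\end{lem}

\begin{dem}
Put $\xi_n=\xi+2\pi n/\Delta$. Poisson's formula for the Schwartz function
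$s\mapsto\psi((s-t)/a)\,e^{is\xi}$ reads
\[
\Phi_{a,t}(\xi):=\frac{\Delta}{\sqrt a}\sum_{p\in\Z}
\psi\Big(\frac{p\Delta-t}a\Big)e^{ip\Delta\xi}
=\sum_{n\in\Z}w_a(\xi_n)\,e^{it\xi_n}.
\]
Since $B\subset\,]-\pi/\Delta,\pi/\Delta[\,\setminus\{0\}$, at most one $\xi_n$
lies in $B$, and none does if $\xi=0$. Hence $\Phi_{a,t}(0)=0$, and we may replace
$e^{ip\Delta\xi}$ by $e^{ip\Delta\xi}-1$ in the first sum. Then (\ref{model}) gives
\[
\E Y(a,t+u)\,Y(a',t)=\int_\R\Phi_{a,t+u}\,\overline{\Phi_{a',t}}\,f\,d\xi
=\sum_{n\in\Z}\int_\R e^{iu\xi_n}\,w_a(\xi_n)\,w_{a'}(\xi_n)\,f(\xi)\,d\xi ,
\]
because the cross terms vanish. Translating each integral gives (\ref{covY}).

For $\xi\in B$ and $n\ne0$ we have $|\xi_n|\ge\pi|n|/\Delta>\omega_K$, so
$f(\xi_n)\le C(\Delta/|n|)^{1+2H_K}$. Summing over $n$ bounds $f_N-f$. In
particular $f_N\le C$ on $B$, and
$\E(\partial_a^i\partial_t^jY)^2=\int_B\xi^{2j}(\partial_a^iw_a)^2f_N\,d\xi$ is
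bounded for each $(i,j)$.
\end{dem}

The second lemma compares $J_N$ with $V_N$ at all scales at once.

\begin{lem}\label{compare}
$\displaystyle\Big\|\sup_{a\in A}\big|\sqrt{J_N(a)}-\sqrt{V_N(a)}\big|\Big\|_2
\le C\,(\Delta+T^{-1})$.
\end{lem}

\begin{dem}
Fix $a\in A$ and put $h=a\Delta$. The intervals $[kh,(k+1)h[$, $k\in D_N(a)$, tile
an interval whose end points are within $h$ of those of $W$. So the increasing
affine map $\theta$ from $W$ onto this interval moves each point by at most $h$.
Let $k(t)=[\theta(t)/h]$. Then
\[
J_N(a)=\frac1L\int_W e_X^2\big(a,k(t)\Delta\big)\,dt
\qquad\mbox{and}\qquad |k(t)h-t|\le\delta:=2a_{max}\Delta .
\]

Now $e_X(a,k\Delta)$ is the part $0\le p<N$ of the series $Y(a,kh)$. For
$k\in D_N(a)$ we have $rT/2\le kh\le(1-r/2)T$, so the other indices $p$ satisfy
$|p\Delta-kh|\ge\frac r4(T+|p\Delta|)$. Since $|\psi(x)|\le C|x|^{-3}$,
\begin{equation}\label{trunc}
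|e_X(a,k\Delta)-Y(a,kh)|\le R:=C\Delta\sum_{p\in\Z}\frac{|X(p\Delta)|}{(T+|p\Delta|)^3},
\qquad\mbox{and}\quad\|R\|_2\le\frac CT\ \mbox{ by (\ref{growth})}.
\end{equation}
Next,
\begin{equation}\label{sup}
|\partial_tY(a,t)|\le G(t):=|\partial_tY(a_{min},t)|+\int_A|\partial_a\partial_tY(x,t)|\,dx,
\end{equation}
and $\|G(t)\|_2\le C$ by Lemma~\ref{poisson}. Hence, for $t\in W$,
\[
\big|e_X\big(a,k(t)\Delta\big)-Y(a,t)\big|\le\eta(t):=R+\int_{-\delta}^{\delta}G(t+s)\,ds .
\]
The variable $\eta(t)$ does not depend on $a$, and
$\|\eta(t)\|_2\le C(\Delta+T^{-1})$. The triangle inequality in $L^2(W,dt/L)$ gives
$\sup_A(\sqrt{J_N}-\sqrt{V_N})^2\le L^{-1}\int_W\eta^2(t)\,dt$, and we take
expectations.
\end{dem}

The third lemma is the central limit theorem for $V_N$.

\begin{lem}\label{gauss}
The processes $S_N=\sqrt T\,(V_N-\E V_N)$ converge in law in $\mathcal{C}(A)$ to a
centered Gaussian process with covariance
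$c(a,a')=\frac2{1-2r}\int_\R\gamma^2(a,a',u)\,du$.
\end{lem}

\begin{dem}
{\bf (1) Covariance.} Centered jointly Gaussian variables satisfy
$\cov(U_1^2,U_2^2)=2\,\cov(U_1,U_2)^2$. So (\ref{covY}) gives
\begin{equation}\label{cN}
c_N(a,a'):=\E S_N(a)S_N(a')=\frac2{1-2r}\int_{-L}^{L}\Big(1-\frac{|u|}L\Big)\gamma_N^2(a,a',u)\,du .
\end{equation}
Since $f_N\to f$ uniformly on $B$, Plancherel's theorem shows that
$\gamma_N(a,a',\cdot)\to\gamma(a,a',\cdot)$ in $L^2(\R)$. Thus $c_N\to c$.

\smallskip
\noindent{\bf (2) Tightness.} By Plancherel's theorem again, $\gamma_N$,
$\partial_a\gamma_N$, $\partial_{a'}\gamma_N$ and $\partial_a\partial_{a'}\gamma_N$
have norm at most $C$ in $L^2(du)$. Differentiating (\ref{cN}) and using the
Cauchy--Schwarz inequality, we get $|\partial_a\partial_{a'}c_N|\le C$. Therefore
\[
\E\big(S_N(a_2)-S_N(a_1)\big)^2=\int_{a_1}^{a_2}\!\!\int_{a_1}^{a_2}
\partial_a\partial_{a'}c_N\;da\,da'\le C\,(a_2-a_1)^2 .
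\]
By Kolmogorov's criterion (Billingsley, 1968, Theorem 12.3), this bound and the
boundedness of $\E S_N^2(a_{min})$ imply tightness in $\mathcal{C}(A)$.

\smallskip
\noindent{\bf (3) Normality.} Fix $a_1,\dots,a_n\in A$ and a real diagonal matrix
$\mu=\mathrm{diag}(\mu_1,\dots,\mu_n)$; constants may now depend on $n$ and $\mu$.
The vector ${\bf Y}=(Y(a_j,\cdot))_{j\le n}$ is a centered Gaussian element of
$L^2(W;\R^n)$. Its covariance operator $\Gamma$ is of trace class, and
$\|\Gamma\|\le C$. Indeed, for $\varphi\in L^2(W;\R^n)$, extended by zero,
(\ref{covY}) and Plancherel's theorem give
\[
\E\langle{\bf Y},\varphi\rangle^2
=\int_B\Big|\sum_jw_{a_j}\widehat\varphi_j\Big|^2f_N\,d\xi\le C\|\varphi\|^2 .
\]
Let $(\varphi^{(l)})$ be an orthonormal eigenbasis of the self-adjoint trace class
operator $\frac{\sqrt T}L\,\Gamma^{1/2}\mu\,\Gamma^{1/2}$. Its eigenvalues
$\lambda_l$ satisfy $\sup_l|\lambda_l|\le C/\sqrt T$. The vector ${\bf Y}$ has the
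law of $\sum_l\zeta_l\,\Gamma^{1/2}\varphi^{(l)}$, with independent standard normal
$\zeta_l$. Hence
\[
\sum_j\mu_jS_N(a_j)=\frac{\sqrt T}L\big(\langle\mu{\bf Y},{\bf Y}\rangle
-\E\langle\mu{\bf Y},{\bf Y}\rangle\big)
\ \stackrel{\mathcal D}{=}\ \sum_l\lambda_l(\zeta_l^2-1).
\]
By step (1), the variance $2\sum_l\lambda_l^2$ tends to
$v=\sum_{i,j}\mu_i\mu_j\,c(a_i,a_j)$. So $\sum_l|\lambda_l|^3\to0$, and the
characteristic function at a fixed $x\in\R$ is
\[
\prod_le^{-ix\lambda_l}(1-2ix\lambda_l)^{-1/2}
=\exp\Big(-x^2\sum_l\lambda_l^2+O\big(\sum_l|\lambda_l|^3\big)\Big)
\longrightarrow e^{-vx^2/2}.
\]
This proves the convergence of the finite-dimensional distributions.
\end{dem}

\begin{dem}[Proof of Theorem \ref{main}]
By Lemma~\ref{poisson}, $\E V_N(a)=\gamma_N(a,a,0)=\I(a)+O(\Delta^{1+2H_K})$
uniformly on $A$. By Lemma~\ref{gauss}, $V_N=O_P(1)$, so Lemma~\ref{compare} gives
$J_N-V_N=O_P(\Delta+T^{-1})$. Since $\sqrt T\,\Delta=(N\Delta^3)^{1/2}\to0$,
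\[
\sqrt T\,(J_N-\I)=S_N+o_P(1).
\]
In particular $J_N/\I-1=O_P(T^{-1/2})$. From $\log(1+x)=x+O(x^2)$ we obtain
\[
\sqrt T\,(\log J_N-\log\I)=Z_N+o_P(1),\qquad Z_N:=S_N/\I .
\]
By Lemma~\ref{gauss}, $Z_N$ converges in law in $\mathcal{C}(A)$ to the centered
Gaussian process with covariance (\ref{covZ}).
\end{dem}

\subsection{Proof of Proposition \ref{sharp}}

\begin{dem}
{\bf First step: the bias.} Uniformly in $\xi\in B$,
\[
\Delta^{-1-2H_K}(f_N-f)(\xi)=\sigma_K^2\sum_{n\ne0}|\Delta\xi+2\pi n|^{-1-2H_K}
\longrightarrow2\sigma_K^2\sum_{n\ge1}(2\pi n)^{-1-2H_K}.
\]
As $\int w_a^2=\int\widehat\psi^{\,2}$, we get
$\E V_N=\I+(\kappa+o(1))\Delta^{1+2H_K}$ uniformly on $A$. Since $1+2H_K<3$,
expansion (\ref{expansion}), with $Z_N=S_N/\I$, will follow from
\begin{equation}\label{third}
J_N-V_N=O_P(\Delta^3+T^{-1}).
\end{equation}

\noindent{\bf Second step: proof of (\ref{third}).} Put $h=a\Delta$,
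$q=Y^2(a,\cdot)$ and $\widetilde J_N(a)=|D_N(a)|^{-1}\sum_{k\in D_N(a)}q(kh)$. By
(\ref{trunc}), $|J_N^{1/2}-\widetilde J_N^{1/2}|\le R$. By Lemmas~\ref{poisson}
to~\ref{gauss}, $V_N$ and $J_N$ are $O_P(1)$. Thus
$J_N-\widetilde J_N=O_P(T^{-1})$.

Let $[t_0,t_1[$ be the union of the intervals $[kh,(k+1)h[$, $k\in D_N(a)$. It
contains $W$ and exceeds it by at most $h$ on each side. The Euler--Maclaurin
formula of order three (Graham {\it et al.}, 1994, Section 9.5) states that
\[
\Big|\,h\sum_{k\in D_N(a)}q(kh)-\int_{t_0}^{t_1}q
-\Big[-\frac h2\,q+\frac{h^2}{12}\,q'\Big]_{t_0}^{t_1}\Big|
\le Ch^3\int_{t_0}^{t_1}|q'''| .
\]
Let $F(t)$ be the supremum of $|\partial_t^j(Y^2)(a,t+s)|$ over $0\le j\le3$,
$a\in A$ and $|s|\le1$. Bounding each $\partial_t^jY$ as in (\ref{sup}), first in
$a$ and then in $s$, we get $\E F(t)\le C$ from Leibniz's rule and
Lemma~\ref{poisson}. For all $a\in A$,
\[
\big|(t_1-t_0)\,\widetilde J_N(a)-L\,V_N(a)\big|
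\le C\Big(F(rT)+F((1-r)T)+\Delta^3\int_WF\Big)=O_P(1+T\Delta^3).
\]
Since $L\le t_1-t_0\le L+2h$, dividing by $t_1-t_0$ gives (\ref{third}).

\smallskip
\noindent{\bf Third step: the exact condition.} Let
$\tau_N=\sqrt T\,\Delta^{1+2H_K}=(N\Delta^{3+4H_K})^{1/2}$. Along a subsequence
where $\tau_N\to\tau<\infty$, we take logarithms in (\ref{expansion}) as before,
and the left side of (\ref{clt}) converges in law to $Z+\tau\kappa/\I$. Along a
subsequence where $\tau_N\to\infty$, it tends to $+\infty$ in probability. Since
$\kappa>0$, (\ref{clt}) holds exactly when $\tau_N\to0$.
\end{dem}

\end{document}
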